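\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Induced trees in locally sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a graph of minimum degree at least $10^3\Delta/\eps^2$, whose subgraphs on at most $10^3n/\eps^2$ vertices have average degree at most $4-\eps$, contains every $n$-vertex tree of maximum degree $\Delta$ as an induced subgraph.
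This strengthens the induced Friedman--Pippenger theorem of Gir\~ao and Hurley. It removes their maximum degree condition and a factor of $\Delta$, as they predicted, and it raises their density threshold from $12/5$ towards $4$, which is optimal for the rooted and countable versions.
We also allow an arbitrary density threshold, at a cost polylogarithmic in the maximum degree.
As an application, $G(N,d/N)$ contains all bounded degree trees of order $\Omega(N\log d/d)$ as induced subgraphs (whp), confirming another of their conjectures.
\end{abstract}
\maketitle

\section{Background}
Which conditions force a sparse graph to contain a large prescribed tree?
For paths, P\'osa \cite{Posa} showed that expansion of small sets is enough, and Beck \cite{Beck} used this to prove that paths have linear size Ramsey numbers.
The corresponding result for trees is now a standard embedding tool.

\begin{theorem}[Friedman--Pippenger \cite{FP}]
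If every set $X$ of at most $2n-2$ vertices of a non-empty graph $G$ has $|N(X)|\geq(\Delta+1)|X|$, then $G$ contains every $n$-vertex tree of maximum degree at most $\Delta$.
\end{theorem}

To find \emph{induced} trees one has to rule out dense spots as well.
Call a graph \emph{$(m,k)$-sparse} if each of its subgraphs on at most $m$ vertices has average degree at most $k$.
Long induced paths were found under conditions of this kind by Dragani\'c, Glock and Krivelevich \cite{DGKshort} and by Dragani\'c and Keevash \cite{DK}, and induced trees of fixed order by Fox, Nenadov and Pham \cite{FNP}.
For large trees, the strongest general result we know of is the following.

\begin{theorem}[Gir\~ao--Hurley \cite{GH}]\label{thm:GH}
Suppose $G$ is $((10^7\Delta+1)n,12/5)$-sparse, with minimum degree at least $10^7\Delta$ and maximum degree at most $\exp(\Delta/10^9)$.
Then every $n$-vertex tree of maximum degree at most $\Delta$ is an induced subgraph of $G$.
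\end{theorem}

Its method has since been applied to long subdivisions by Javadi, Kohayakawa and Miralaei \cite{JKM}.
Gir\~ao and Hurley proposed three ways to tighten the theorem: drop the maximum degree condition, remove the factor $\Delta$ from the order of the sets that must be sparse, and increase the constant $12/5$.
Our main result does all three at once.
As in \cite{GH}, we allow the tree to be confined to a given subgraph $J$.

\begin{theorem}\label{thm:main}
Let $0<\eps\leq2$, let $G$ be $(10^3n/\eps^2,4-\eps)$-sparse, and let $J\subseteq G$ have minimum degree at least $10^3\Delta/\eps^2$.
Then $J$ contains every tree with at most $n$ vertices and maximum degree at most $\Delta$ as an induced subgraph of $G$.
Moreover, the embedding can be built online, with the root sent to any prescribed vertex of $J$.
\end{theorem}

Taking $\eps=8/5$, the conclusion of Theorem \ref{thm:GH} holds for every $(400n,12/5)$-sparse graph of minimum degree at least $400\Delta$.
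The constant $4$ is optimal for the theorem as stated.
Indeed, take a graph of large minimum degree and girth greater than $m$, and add a vertex adjacent to everything.
The result is $(m,4)$-sparse, yet no induced path on three vertices starts at the new vertex.

If the root is not prescribed, we can pass this barrier by first moving to a well-chosen subgraph.
The maximum degree then reappears, through its logarithm.

\begin{theorem}\label{thm:dense}
Let $k,D\geq2$ and $K=(10^4k\log D)^{15}$.
Let $G$ be $(Kn,k)$-sparse with maximum degree at most $D$, and let $J\subseteq G$ have average degree at least $K\Delta$.
Then $J$ contains every tree with at most $n$ vertices and maximum degree at most $\Delta$ as an induced subgraph of $G$.
\end{theorem}

When $J=G$, the degree bound can be traded for a very mild dependence on the order of $G$.

\begin{corollary}\label{cor:loglog}
There is an absolute constant $C$ such that the following holds for $k,d\geq2$ and $K=(Ck\log d)^{15}$.
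If $G$ is a $(Kn,k)$-sparse graph on $N\geq4$ vertices with average degree at least $d$, and $d\geq K^2\Delta^2\log\log N$, then every tree with at most $n$ vertices and maximum degree at most $\Delta$ is an induced subgraph of $G$.
\end{corollary}

We give three applications.

\subsection{Induced Subgraphs of Random Graphs}
Write $d=pN$.
By the first moment method, induced trees in $G(N,p)$ have at most $(2+o(1))\log d/\log(1/(1-p))$ vertices whp, where $o(1)\to0$ as $d\to\infty$.
This bound is attained by paths \cite{DGKhole}, and by any one given bounded degree tree if $N^{-1/2}\ln^{10/9}N\leq p\leq0.99$ \cite{Dra}.
For constant $d$, Gir\~ao and Hurley \cite{GH} gave the first linear bound for general bounded degree trees, stated as $\Omega(N/(d\log^2d))$.
They conjectured that all bounded degree trees of order $\Omega(\log d/p)$ appear simultaneously whenever $C_\Delta/N\leq p\leq0.1$.
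We prove this, with a constant within a factor $4+o(1)$ of the upper bound, and with $\Delta$ allowed to be a power of $d$.

\begin{theorem}\label{thm:random}
For every $0<\eps<1/2$ there is $d_0$ such that the following holds if $d_0/N\leq p\leq1/2$ and $d=pN$.
With high probability, $G(N,p)$ contains as induced subgraphs all trees of maximum degree at most $d^\eps$ and order at most
\[
\left(\frac12-\eps\right)\frac{\log d}{\log(1/(1-p))}.
\]
\end{theorem}

\subsection{Ramsey Theory of Sparse Graphs}
The $q$-colour induced size Ramsey number of $T$ is the least number of edges in a graph $G$ such that every $q$-colouring of $E(G)$ has a monochromatic copy of $T$ that is induced in $G$.
It is linear for paths by a theorem of Haxell, Kohayakawa and {\L}uczak \cite{HKL}, and for bounded degree trees by \cite{GH} and, independently, by Hunter and Sudakov \cite{HS}.
Theorem \ref{thm:dense} gives the following density statement.

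\begin{theorem}\label{thm:ramsey}
For all $\Delta,n\in\mathbb N$ and $0<\alpha\leq1$ there is a graph $G$ with $O\big((\Delta/\alpha)^2\log^{90}(2\Delta/\alpha)\,n\big)$ edges such that every $J\subseteq G$ with $e(J)\geq\alpha e(G)$ contains every tree with at most $n$ vertices and maximum degree at most $\Delta$ as an induced subgraph of $G$.
\end{theorem}

The Ramsey bound follows by taking $\alpha=1/q$.
The exponent $2$ of $q$ is optimal, since Beke, Li and Sahasrabudhe \cite{BLS} showed that even the ordinary size Ramsey number of a long path is $\Theta(q^2\log q)n$.
Wang and Wang \cite{WW} report a further logarithmic separation between the ordinary and induced problems for paths.
The bound stated in \cite{GH} has $\Delta^3$ in place of our $\Delta^2$, but a much smaller power of $\log(1/\alpha)$.

\begin{remark}
In the June 2024 version of \cite{GH}, the deductions of the random graph and Ramsey bounds assume that sets of between $N/(200d\log d)$ and $N/(100d\log d)$ vertices in $G(N,d/N)$ have average degree at most $12/5$.
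This fails for large $d$.
A fixed set of $a=N/(400d\log d)$ vertices has whp about $d^2a^2/(2N)\gg a$ vertices with two neighbours in it, and adding $2a$ of them gives average degree at least $8/3$.
This affects the stated constants rather than the linearity of those bounds. Our proofs do not use any result from \cite{GH}.
\end{remark}

\subsection{Induced Trees in Countable Graphs}
Gir\~ao and Hurley also found spanning families of induced trees in countable regular graphs whose finite subgraphs have average degree slightly below $3$.
For a single infinite tree we determine the exact threshold, and need neither regularity nor local finiteness.

\begin{theorem}\label{thm:countable}
Let $0<\eps\leq2$.
If a countable graph has minimum degree at least $10^3\Delta/\eps^2$ and all its finite subgraphs have average degree at most $4-\eps$, then each of its vertices lies in an induced $\Delta$-regular tree.
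On the other hand, for every $d$ there is a countable graph of minimum degree at least $d$, whose finite subgraphs all have average degree less than $4$, with no induced $3$-regular tree.
\end{theorem}

\subsection*{Notation}
We write $N_J(X)$ for the set of vertices with a $J$-neighbour in $X$, and $e(S)$ for the number of edges of $G$ inside $S$.
The parameters $\Delta$ and $n$ are positive integers, $\log$ has base $2$, and host graphs are non-empty.
Graphs are finite, except that in Section \ref{sec:overview} the graphs $J$ and $G$ may be countable.
Given $J\subseteq G$, we may and do replace $G$ by $G[V(J)]$.

\section{Proof Overview}\label{sec:overview}

\subsection*{The Game}
In round $1$ an adversary chooses a root $\rho\in V(J)$.
In each later round the adversary names a vertex of degree less than $\Delta$ in the current tree.
We must attach a new leaf to it along an edge of $J$, keeping the tree induced in $G$.
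Surviving $n$ rounds embeds any $n$-vertex tree of maximum degree at most $\Delta$.

\subsection*{The Strategy}
We follow the pre-emptive greedy strategy, which comes from Aggarwal et al.\ \cite{ABC} and was brought to induced trees in \cite{GH}.
The tree is grown greedily, but children are reserved in advance for any vertex that is about to run out of usable neighbours.
Reserving children can endanger further vertices, so one must bound this cascade and then serve all its vertices together.

We make three changes.
First, an endangered vertex receives a shortlist of only $L=O(\Delta)$ candidates, and only these candidates, rather than its whole neighbourhood, are fed into the cascade.
A cascade then exhibits a subdivision with paths of length two rather than three, which moves the critical average degree from $3$ to $4$.
Second, we show that only about $n/L$ vertices are ever endangered, so the shortlists have total size $O(n)$. This removes the factor $\Delta$.
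Third, we choose children from the shortlists by Haxell's theorem on independent transversals instead of the Local Lemma. This removes the maximum degree condition.

\subsection{Formal Machinery}
\begin{definition}
Let $x\in V(J)$ and $Y\subseteq V(J)$.
A vertex $u\in N_J(x)$ is a \emph{$Y$-blocked} neighbour of $x$ if $u\in Y$ or $u$ has a $G$-neighbour in $Y\setminus\{x\}$.
Otherwise it is a \emph{$Y$-free} neighbour of $x$.
Let $b_Y(x)$ be the number of $Y$-blocked neighbours of $x$.
Given a parameter $L$, we say $Y$ \emph{starves} $x$ if $x$ has fewer than $L$ neighbours that are $Y$-free.
\end{definition}

Being blocked and being starved are both preserved when $Y$ grows.
Reservations are recorded in a rooted variant of the escape-ways of \cite{GH}.

\begin{definition}
Let $R$ be a set of arcs $(x,u)$ with $xu\in E(J)$, and let $H(R)$ consist of $\rho$ and the heads $u$ of these arcs.
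We call $R$ an \emph{escape-way} if the heads are distinct and different from $\rho$, and any two vertices of $H(R)$ that are adjacent in $G$ are joined by an arc of $R$ in at least one direction.
\end{definition}

\begin{proposition}\label{prop:induced}
Let $T$ be a tree containing $\rho$ whose edges, directed away from $\rho$, belong to an escape-way $R$. Then $T$ is induced in $G$.
\end{proposition}
\begin{proof}
If $x,u\in V(T)\subseteq H(R)$ are adjacent in $G$, then without loss of generality $(x,u)\in R$.
So $u\neq\rho$, and the unique arc of $R$ with head $u$ is the one from its parent in $T$.
\end{proof}

We use the following theorem of Haxell \cite{Hax}; see also \cite{GrH}.

\begin{theorem}[Haxell]\label{thm:haxell}
Let the vertex set of a finite graph be partitioned into (possibly empty) classes $V_1,\dots,V_m$.
If no independent set meets every class, then there are a non-empty $I\subseteq[m]$ and a set $S$ of at most $2(|I|-1)$ vertices such that every vertex of $\bigcup_{i\in I}V_i$ has a neighbour in $S$.
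\end{theorem}

All our embeddings come from the next criterion. Its hypotheses are similar in spirit to those used for paths in \cite{DK}.

\begin{theorem}\label{thm:criterion}
Let $L,s$ be positive integers and let $J\subseteq G$ have minimum degree at least $L$. Suppose that
\begin{enumerate}[(A)]
\item every set of at most $n+L(s-1)$ vertices starves fewer than $s$ vertices;
\item if $1\leq t<s$ and $|Z|\leq2\Delta t$, then fewer than $t$ vertices $x$ have $b_Z(x)\geq L$.
\end{enumerate}
Then we can survive $n$ rounds of the game, by a strategy that does not depend on $n$ or $s$.
\end{theorem}

\begin{proof}
We maintain an escape-way $R$ and a finite set $Y$. Writing $X$ for the set of vertices starved by $Y$, the following will hold after round $i$.
\begin{enumerate}[(1)]
\item The current tree, directed away from $\rho$, is contained in $R$, and $H(R)\subseteq Y$.
\item Every vertex of $X$ is the tail of at least $\Delta$ arcs of $R$.
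\item $|X|<s$ and $|Y|\leq i+L|X|$.
\end{enumerate}
By (1) and Proposition \ref{prop:induced}, the tree is then induced.
We start with $Y=R=\emptyset$, so $X=\emptyset$ by the minimum degree condition.
Consider round $i\leq n$ and, if $i>1$, let $v$ be the named vertex.

\medskip\noindent\emph{Case 1: $i>1$ and $v\in X$.}
By (2), some arc $(v,u)\in R$ is not in the tree.
Its head $u$ is not in the tree either, since heads are distinct and differ from $\rho$.
We attach $u$ to $v$ and leave $R$ and $Y$ unchanged.

\medskip\noindent\emph{Case 2: $i=1$ or $v\notin X$.}
If $i=1$, put $u=\rho$ and $R_0=\emptyset$.
Otherwise attach a $Y$-free neighbour $u$ to $v$, and put $R_0=R\cup\{(v,u)\}$.
As $u\notin Y$ and $v$ is its only $G$-neighbour in $Y$, the set $R_0$ is an escape-way. Also $H(R_0)\subseteq Y\cup\{u\}$.

We now run the cascade, starting from $Y'=Y\cup\{u\}$ and $X^*=\emptyset$.
While $Y'$ starves some $x\notin X\cup X^*$, add $x$ to $X^*$, choose a set $C(x)$ of $L$ neighbours of $x$ that are free for the \emph{old} set $Y$, and add $C(x)$ to $Y'$.
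The choice is possible because $x\notin X$.
At all times $Y'$ starves every vertex of $X\cup X^*$, and $|Y'|\leq i+L|X\cup X^*|$.
If we were ever about to add an $s$th vertex to $X\cup X^*$, the current $Y'$ would contradict (A).
So the cascade stops, $X\cup X^*$ is exactly the set starved by the final $Y'$, and (3) holds for $Y'$.

It remains to reserve $\Delta$ children for each $x\in X^*$.
Define an auxiliary graph with classes
\[
V_{x,j}=\{(x,j,w): w\in C(x)\text{ is a $\{u\}$-free neighbour of }x\},\qquad x\in X^*,\ j\in[\Delta].
\]
Join distinct vertices $(x,j,w)$ and $(x',j',w')$ if $w=w'$, or if $ww'\in E(G)$ with $w'\neq x$ and $w\neq x'$.
In either case $w$ is a $\{w'\}$-blocked neighbour of $x$.

Suppose no independent set meets every class, and take $I$ and $S$ from Theorem \ref{thm:haxell}.
Let $t$ be the number of vertices $x$ occurring in the pairs $(x,j)\in I$, so $1\leq t<s$ and $|I|\leq\Delta t$.
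Let $Z$ consist of $u$ and the last coordinates of the members of $S$.
Then $|Z|\leq2\Delta t$, and for each of these $t$ vertices $x$, all of $C(x)$ is $Z$-blocked. This contradicts (B).

So we may choose one vertex $(x,j,w)$ from each class, forming an independent set.
Let $R'$ be $R_0$ together with the corresponding arcs $(x,w)$.
The new heads are distinct and lie outside $Y\cup\{u\}$.
If a new head $w$ with tail $x$ is adjacent to $y\in H(R_0)$, then $y=x$, because $w$ is both $Y$-free and $\{u\}$-free for $x$.
If two new heads $w,w'$ with tails $x,x'$ are adjacent, then $w'=x$ or $w=x'$ by independence.
In each case the two vertices are joined by an arc of $R'$.
Thus $R'$ is an escape-way with $H(R')\subseteq Y'$, and $R',Y'$ satisfy (1)--(3).
\end{proof}

Below average degree $4$, both hypotheses follow from one count.

\begin{lemma}\label{lem:count}
Let $0<\eps\leq2$ and $a\in\mathbb N$. Let $X,Z$ be finite sets with $|X|=t\geq1$ and $b_Z(x)\geq a$ for all $x\in X$.
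If $G$ is $(t+|Z|+at,4-\eps)$-sparse, then $at\leq(8/\eps-2)(t+|Z|)$.
\end{lemma}
\begin{proof}
Put $Q=X\cup Z$ and choose $a$ neighbours of each $x\in X$ that are $Z$-blocked.
Of the resulting $at$ pairs $(x,u)$, let $a_1$ have $u\in Q$ and $a_2$ have $u\notin Q$.
Let $W$ be the set of chosen vertices outside $Q$.
Then $e(Q)\geq a_1/2$ and $e(Q,W)\geq a_2$.
Each $u\in W$ is adjacent to some $x\in X$ and to a vertex of $Z\setminus\{x\}$, so also $e(Q,W)\geq2|W|$.
Taking a convex combination of the last two bounds,
\[
\left(2-\frac\eps2\right)(|Q|+|W|)\geq e(Q\cup W)\geq\frac{a_1}2+\frac\eps4a_2+\left(1-\frac\eps4\right)2|W|.
\]
The terms in $|W|$ cancel and $\eps/4\leq1/2$, so $\eps at/4\leq(2-\eps/2)|Q|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\Delta\leq n$. Set
\[
\beta=\lfloor8/\eps\rfloor\geq4,\qquad L=3\beta\Delta,\qquad a=3\beta L,\qquad s=\lceil n/L\rceil.
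\]
Then $a+L\leq10\beta^2\Delta\leq\delta(J)$, and
\[
(1+2L+a)s\leq3(\beta+1)(n+L)\leq13\beta^2n\leq10^3n/\eps^2.
\]
So Lemma \ref{lem:count} is available in both applications below. Note that $8/\eps-2<\beta$.

Suppose (A) fails. Then a set $Y$ with $|Y|\leq2Ls$ starves $s$ vertices, each of which has $b_Y(x)\geq a$.
The lemma gives $as<\beta(1+2L)s\leq as$, a contradiction.
If (B) fails, the lemma gives $Lt<\beta(1+2\Delta)t\leq Lt$, again a contradiction.
Theorem \ref{thm:criterion} completes the proof.
\end{proof}

The example in the next proof adds edges from the vertices of a tree to their ancestors, an idea also found in \cite{AKRWZ,DR}.

\begin{proof}[Proof of Theorem \ref{thm:countable}]
Take $J=G$. The previous proof verifies (A) and (B) for every $n\geq\Delta$ with the same $L$.
The strategy does not depend on $n$ or $s$, so it survives forever.
Naming vertices in breadth-first order produces an induced $\Delta$-regular tree through any given root.

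For the second statement let $a_1=0$ and $a_{m+1}=a_m+m+1$.
Take the infinite rooted tree in which every vertex has $d$ children.
For all $1\leq i\leq m$, join each vertex on level $a_m+(m+1-i)$ to its ancestor on level $a_i$.
Every edge joins a vertex to an ancestor, and each vertex is adjacent to at most two of its ancestors.
Hence finite subgraphs have average degree less than $4$.

In an induced $3$-regular tree every vertex would be adjacent to one of its descendants, giving an infinite descending induced path.
Outside the levels $a_m$, a descending path can only step to a child.
So the path contains vertices $x$ and $y$ on some levels $a_i<a_j$.
The successor of $y$ lies on level $a_m+(m+1-j)$ for some $m\geq j$, and from there the path visits every level down to $a_{m+1}$.
Its vertex on level $a_m+(m+1-i)$ is adjacent to $x$, which gives a chord.
\end{proof}

\section{Induced trees in denser graphs}
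Once average degree $4$ is allowed, (A) and (B) can fail, for example because two vertices have the same neighbourhood.
We show that both conditions hold in a cleaned-up random subgraph.
The difficulty is that there are too many potential violations for a union bound.
In the spirit of Kleitman and Winston \cite{KW}, we therefore shrink each violation to a smaller witness, and take the union bound over witnesses.

We begin with a routine regularisation.

\begin{lemma}\label{lem:reg}
Let $d\geq4$ be even, and let $J$ have average degree at least $2d$ and maximum degree at most $D$.
Then $J$ has a non-empty subgraph $J_1$ with maximum degree at most $d$ and $e(J_1)\geq d|V(J_1)|/(48\log D)$.
\end{lemma}
\begin{proof}
Put $c=d/2$ and $\ell=\log D$.
Pass to a bipartite subgraph of minimum degree at least $c$, with sides $|A|\leq|B|$, and keep exactly $c$ edges at each vertex of $B$.
Vertices of $A$ of degree less than $c/2$ meet at most half of the edges.
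The others lie in at most $2\ell$ classes $A_j$, $j\geq0$, where $A_j$ consists of those with degree in $[2^{j-1}c,2^jc)$.
Some $A_j$ meets at least $c|B|/(4\ell)$ edges, and $|A_j|\leq2^{1-j}|B|$.

Keep $A_j$, and keep each vertex of $B$ independently with probability $2^{-j}$.
Then delete all edges at vertices of degree greater than $2c$.
By Markov's inequality, an edge whose ends are both kept survives with probability at least $1/2$.
We expect at least $2^{-j}c|B|/(8\ell)$ edges and at most $3\cdot2^{-j}|B|$ vertices, so some outcome is as required.
\end{proof}

We also need the inequality of van den Berg and Kesten \cite{BK}.
Let $U$ contain each element of a finite set independently, and let $E_1,\dots,E_j$ be increasing events.
Then the probability that $U$ has pairwise disjoint subsets $U_1,\dots,U_j$ with each $U_i$ satisfying $E_i$ is at most $\prod_i\Prob[E_i]$.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
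We may assume $\Delta\leq n$. Put $\ell=\log D$ and $h=2\lceil500k\ell\rceil$, so that $h\geq2000\ell$ and $h^{15}\leq K$. Set
\[
\mu=h^2\Delta,\quad L=h^4\Delta,\quad r=h^7\Delta,\quad d=h^{14}\Delta,\quad p=h^{-7},\quad s=\lceil n/L\rceil.
\]
Note that $pd=r$, $p^2d=\Delta$, $D\geq h^{15}\Delta$ and $2ds\leq Kn$.
Take $J_1$ from Lemma \ref{lem:reg}, restrict $G$ to $V=V(J_1)$, and write $N=|V|$.
Let $U$ contain each vertex of $V$ independently with probability $p$.

For $X\subseteq V$, $z\in V$ and $w\in\mathbb N$, let $E_z(X,w)$ be the event that $z\in U$ and $z$ has at least $w$ $G$-neighbours in $U\cap N_{J_1}(X)$.

\begin{claim}\label{cl:sum}
If $1\leq|X|\leq s$ and $w\geq h$, then $\sum_z\Prob[E_z(X,w)]\leq2k\Delta|X|/w$.
\end{claim}
\begin{proof}
Let $W=N_{J_1}(X)$, which we may assume is non-empty, and write $d_W(z)=|N_G(z)\cap W|$.
Since $2|W|\leq2ds\leq Kn$, every set $Z$ with $|Z|\leq|W|$ satisfies
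\[
\sum_{z\in Z}d_W(z)\leq2e(Z\cup W)\leq2k|W|.
\]
As $w>2k$, the set $\hat Z=\{z:d_W(z)\geq w\}$ therefore has fewer than $|W|$ elements, and the inequality applies to it.
The event $E_z(X,w)$ is impossible for $z\notin\hat Z$, and otherwise has probability at most $p^2d_W(z)/w$ by Markov's inequality.
Summing gives at most $2kp^2d|X|/w$.
\end{proof}

Call $x\in U$ \emph{shadowed} if $E_z(\{x\},\mu)$ holds for some $z\neq x$.
These events do not depend on whether $x\in U$.
So the expected number of shadowed vertices is at most $pN\cdot2k\Delta/\mu\leq pN/h$.

Call $X\subseteq V$ \emph{crowded} if $1\leq|X|\leq s$ and, for some integer $w\in[h,\mu]$, the graph $G[U]$ contains at least $L|X|/(16hw)$ vertex-disjoint stars, each with $w$ leaves, all of which lie in $N_{J_1}(X)$.

\begin{claim}\label{cl:crowded}
The expected number of minimal crowded sets is at most $pN/h$.
\end{claim}
\begin{proof}
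Let $G^4$ join vertices at distance at most $4$ in $G$.
Given one of the stars, all vertices of $X$ with a $J_1$-neighbour among its leaves lie in one component of $G^4[X]$.
By averaging, some component of a crowded set is crowded, so minimal crowded sets are connected in $G^4$.
This graph has maximum degree at most $D^5$, and a connected $t$-set is traced by a walk of length at most $2t$. Hence there are at most $ND^{10t}$ connected $t$-sets.

Fix $X$ of size $t$ and fix $w$. Put $j=\lceil Lt/(16hw)\rceil\geq ht/16$ and $\sigma=2k\Delta t/w$.
Disjoint stars are disjoint witnesses for the events $E_z(X,w)$ at their centres.
By Claim \ref{cl:sum} and the van den Berg--Kesten inequality, $j$ such stars exist with probability at most
\[
\frac{\sigma^j}{j!}\leq\left(\frac{e\sigma}j\right)^j\leq\left(\frac{32ek}{h^3}\right)^j\leq2^{-ht/16}\leq D^{-100t}.
\]
There are at most $D$ choices of $w$, so the expectation is at most $N\sum_{t\geq1}D^{1-90t}\leq N/D\leq pN/h$.
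\end{proof}

Let $B$ consist of the shadowed vertices and one vertex from each minimal crowded set, so $\E|B|\leq2pN/h$.
Obtain $J_2$ from $J_1[U]$ by deleting all edges at vertices of degree greater than $4r$.
By Markov's inequality, an edge with both ends in $U$ survives with probability at least $1/2$.
Hence $\E e(J_2)\geq prN/(96\ell)$, and
\[
\E\left[e(J_2-B)-\frac{3r}h|U|\right]\geq prN\left(\frac1{96\ell}-\frac8h-\frac3h\right)>0.
\]
Fix an outcome for which the bracket is positive.
Then $J_2-B$ has a subgraph $J'$ of minimum degree at least $3r/h=3h^2L$.
No vertex of $J'$ is shadowed and no subset of $V(J')$ is crowded.
From now on, blocking refers to $J'\subseteq G$.

\begin{claim}\label{cl:clean}
Let $a$ be an integer with $L\leq a\leq d$, and let $X,Z\subseteq V(J')$ with $1\leq|X|=t\leq s$.
If $b_Z(x)\geq a$ for every $x\in X$, then $|Z|>at/h^2$.
\end{claim}
\begin{proof}
Suppose $|Z|\leq at/h^2$. Then $Q=X\cup Z$ has $|Q|\leq2at/h^2$.
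Choose $a$ blocked neighbours of each $x\in X$, and let $W$ be the set of chosen vertices outside $Q$.
The set $Q\cup W$ has at most $2at\leq Kn$ vertices and spans at least $at/2$ edges.
So $at\leq k(|Q|+|W|)$, which gives $|W|\geq at/(2k)$.

Assign to each $u\in W$ an \emph{owner} $x(u)\in X$ that chose it, and a $G$-neighbour $z(u)\in Z\setminus\{x(u)\}$.
The edges $uz(u)$ form vertex-disjoint stars centred in $Z$.
Stars with fewer than $h$ leaves cover at most $h|Z|\leq at/(4k)$ vertices of $W$.
Split the other stars into at most $\ell$ classes, according to the interval $[2^ih,2^{i+1}h)$ containing their number of leaves.
For some $w=2^ih$ we obtain at least $at/(8k\ell w)\geq Lt/(hw)$ stars with at least $w$ leaves each.
If $w\leq\mu$ then $X$ is crowded, a contradiction.

So $w>\mu$. Let $X_0$ contain each vertex of $X$ independently with probability $\mu/w$.
For one of these stars, let $\xi$ count the leaves whose owner is in $X_0$, so $\E\xi\geq\mu$.
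No vertex of $X$ is shadowed, so each owns fewer than $\mu$ leaves of the star.
Thus $\operatorname{Var}\xi\leq\mu\E\xi\leq(\E\xi)^2$, and the Paley--Zygmund inequality gives $\Prob[\xi\geq\mu/2]\geq1/8$.
The expected number of stars with $\xi\geq\mu/2$ is therefore at least
\[
\frac{Lt}{8hw}=\frac{L\,\E|X_0|}{16h(\mu/2)}.
\]
The outcome $X_0=\emptyset$ contributes zero to both expectations, so some non-empty $X_0$ has at least $L|X_0|/(16h(\mu/2))$ such stars.
As $\mu/2$ is an integer in $[h,\mu]$, this $X_0$ is crowded, again a contradiction.
\end{proof}

If $Y$ starves $s$ vertices, then each of them has $b_Y(x)\geq2h^2L$, and Claim \ref{cl:clean} gives $|Y|>2Ls\geq n+L(s-1)$. This is (A).
If $1\leq t<s$ vertices have $b_Z(x)\geq L$, the claim gives $|Z|>Lt/h^2\geq2\Delta t$. This is (B).
Now apply Theorem \ref{thm:criterion} to $J'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loglog}]
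Replace $G$ by a minimal induced subgraph of average degree at least $d$.
Then all its subgraphs have average degree at most $d+2\leq2d$.
Put $K_0=(10^4k\log(8d))^{15}$ and $r=\lceil2K_0\Delta\rceil$.
Chakraborti, Janzer, Methuku and Montgomery \cite{CJMM} proved that, for an absolute constant $C_0$ and all $r,M\geq3$, every $M$-vertex graph of average degree at least $C_0r^2\log\log M$ has an $r$-regular subgraph.
So if $C$ is large enough, then $K\geq K_0$ and $G$ has an $r$-regular subgraph $J$.
At most a quarter of the vertices of $J$ have more than $8d$ $G$-neighbours in $V(J)$.
Deleting them leaves at least half the edges of $J$, and hence average degree at least $K_0\Delta$.
Apply Theorem \ref{thm:dense} with $D=8d$ to what remains.
\end{proof}

\section{Induced trees in random graphs}
Here we verify the hypotheses of Theorem \ref{thm:criterion} directly.

\begin{proof}[Proof of Theorem \ref{thm:random}]
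Throughout, $d$ is large in terms of $\eps$. Let $J=G\sim G(N,p)$ and $\lambda=-\ln(1-p)\in[p,2p]$. Set
\begin{gather*}
n=\left\lfloor\left(\tfrac12-\eps\right)\frac{\ln d}\lambda\right\rfloor,\qquad M=\left\lfloor\left(\tfrac12-0.9\eps\right)\frac{\ln d}\lambda\right\rfloor,\\
\Delta=\lfloor d^\eps\rfloor,\qquad L=\lceil d^{1/2+0.5\eps}\rceil,\qquad s=\lceil Nd^{-3/2-0.8\eps}\rceil.
\end{gather*}
Since $(L+2)(s-1)\leq N/d$ and $N/d\geq2$, we have $n+(L+2)(s-1)+1\leq M$. Also $N/d\leq M\leq(N/d)\ln d\leq N/2$.

\begin{claim}\label{cl:A}
Whp every set of at most $n+(L+1)(s-1)$ vertices starves fewer than $s$ vertices.
\end{claim}
\begin{proof}
Suppose such a set $Y$ starves all of an $s$-set $X$, and take $Q\supseteq X\cup Y$ with $|Q|=M$.
A vertex outside $Q$ whose only neighbour in $Q$ is some $x\in X$ is a $Y$-free neighbour of $x$. So there are fewer than $Ls$ such vertices.
For fixed $X\subseteq Q$, their number is binomial with mean
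\[
\nu=(N-M)sp(1-p)^{M-1}\geq\tfrac12sd^{1/2+0.9\eps}\geq\max\left\{2Ls,\tfrac12Nd^{-1+0.1\eps}\right\}.
\]
By Chernoff's bound it is below $Ls$ with probability at most $e^{-\nu/8}$.
The number of pairs $(X,Q)$ is at most $(2eN/M)^M\leq\exp(2(N/d)\ln^2d)\leq e^{\nu/16}$.
Finally, $\nu\geq N^{0.1\eps}/2\to\infty$.
\end{proof}

\begin{claim}\label{cl:B}
Whp (B) holds.
\end{claim}
\begin{proof}
Fix $1\leq t<s$ and put $q=3\Delta t$.
A failure at $t$ gives sets $X\subseteq Q$ with $|X|=t$, $|Q|=q$ and $\xi:=\sum_{x\in X}b_Q(x)\geq Lt$.
Fix $X$ and $Q$, and let
\[
\gamma=\frac{qp^2N}L=\frac{3\Delta td^2}{NL}\leq3d^{-0.3\eps}\leq d^{-\eps/4},\qquad\theta=\gamma^{-1/2}.
\]
Note that $(\theta tp)^2\leq tL/N\leq1/4$.

Let $\zeta$ count the edges inside $Q$ that meet $X$.
For $u\notin Q$, let $\xi_u=|N(u)\cap X|$ if $u$ has at least two neighbours in $Q$, and $\xi_u=0$ otherwise.
These variables are independent, and $\xi\leq2\zeta+\sum_u\xi_u$.
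We have $\Prob[\xi_u=1]\leq tqp^2$ and $\Prob[\xi_u=j]\leq(tp)^j$, so
\[
\E\theta^{\xi_u}\leq1+\theta tqp^2+2(\theta tp)^2\leq\exp(3\theta^2tqp^2).
\]
Also $\E\theta^{2\zeta}\leq\exp(\theta^2tqp)$.
Hence $\E\theta^\xi\leq\exp(4\theta^2tqp^2N)=e^{4Lt}$, and
\[
\Prob[\xi\geq Lt]\leq(e^4\sqrt\gamma)^{Lt}\leq\gamma^{Lt/3}.
\]
Since $N/q=d^2/(L\gamma)$ and $L/\Delta\geq d^{1/4}$, the number of pairs $(X,Q)$ is at most
\[
(2eN/q)^q\leq(d^2/\gamma)^q\leq\gamma^{-10q/\eps}\leq\gamma^{-Lt/4}.
\]
So (B) fails at $t$ with probability at most $\gamma^{Lt/12}\leq\gamma^t\leq2^{-t}$.
For each fixed $t$, the bound $\gamma\leq\min\{d^{-\eps/4},3td^2/N\}$ tends to zero as $N\to\infty$, uniformly in $d$.
The sum over $t$ is therefore $o(1)$ by dominated convergence.
\end{proof}

Suppose both claims hold, and repeatedly delete a vertex of degree less than $L$.
At every stage the deleted set starves each of its members, so by Claim \ref{cl:A} it never reaches size $s$.
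Let $Y_0$ be the final deleted set. Then $J'=G-Y_0$ is non-empty and has minimum degree at least $L$.
If $Y$ starves $x$ in $J'$, then $Y\cup Y_0$ starves $x$ in $G$, so Claim \ref{cl:A} gives (A) for $J'$.
Condition (B) is inherited by $J'$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Induced size Ramsey numbers of trees}
\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
Let $d=\lceil C(\Delta/\alpha)\log^{30}(2\Delta/\alpha)\rceil$, $k=10\log d$ and $D=5d$, and let $K=O(\log^{30}d)$ be as in Theorem \ref{thm:dense}.
If the absolute constant $C$ is large enough, then $\alpha d/5\geq K\Delta$.
Put $N=d\lceil Kn\rceil$ and consider $G(N,d/N)$.

Let $t\leq N/d$ and write $x=td/N\leq1$. The probability that some $t$-set spans at least $kt/2$ edges is at most
\[
\left(\frac{ed}x\left(\frac{ex}k\right)^{k/2}\right)^t\leq\left(ed\,2^{-k/2}\right)^t\leq100^{-t}.
\]
So the graph is $(Kn,k)$-sparse with probability at least $98/99$.

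Obtain $G$ by deleting all edges at vertices of degree greater than $5d$.
By Markov's inequality each edge survives with probability at least $1/2$, so $\E e(G)\geq dN/5$.
As $e(G)\leq5dN/2$ always, we have $e(G)\geq dN/10$ with probability at least $1/25$.
Fix an outcome with both properties.
Every $J\subseteq G$ with $e(J)\geq\alpha e(G)$ has average degree at least $\alpha d/5\geq K\Delta$, so Theorem \ref{thm:dense} applies.
Finally $e(G)=O(Kd^2n)$, which is the stated bound.
\end{proof}

\section{Concluding remarks}
\subsection{Tightening Theorem \ref{thm:dense}}
Below average degree $4$, Theorem \ref{thm:main} needs no information about the maximum degree or the order of $G$.
From $4$ upwards our results still depend on one of these, and we have not been able to remove this dependence.

\begin{problem}
Is there, for each $k$, a constant $C_k$ such that every finite $(C_kn,k)$-sparse graph of minimum degree at least $C_k\Delta$ contains every $n$-vertex tree of maximum degree at most $\Delta$ as an induced subgraph?
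\end{problem}

By Theorem \ref{thm:countable}, a positive answer would have to use the finiteness of the graph.
We made no attempt to optimise the exponent $15$ in Theorem \ref{thm:dense}.

\subsection{Random graphs}
The constant $1/2$ in Theorem \ref{thm:random} comes from balancing two requirements on the shortlists.
They must be smaller than a typical free neighbourhood for (A), but large enough for (B).
It would be interesting to find the best constant, which lies between $1/2$ and $2$.

\subsection{Algorithms}
Our strategy is online, but unlike \cite{GH} we make no claim about its running time.
The only step of the strategy that is not greedy is the use of Theorem \ref{thm:haxell}, for which Graf and Haxell \cite{GrH} give an algorithmic version under additional assumptions.

\end{document}
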